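\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\A}{{\mathbf A}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{prop}{Proposition}[section]
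\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{cond}{Condition}

\title{Vector bundles that come from spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every rank, which vector bundles on a non-hyperelliptic curve are
direct images of line bundles on smooth spectral curves. If the curve has genus at
least $4$ and is not bielliptic, we show that the same bundles come from the general
spectral curve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The spectral construction describes vector bundles on a curve $C$ of genus $g\geq 2$
by means of line bundles on its covers. The eigenvalues of a Higgs field
$\varphi:E\to E\otimes K$ trace out a curve in the cotangent bundle of $C$. When this
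curve is smooth, $E$ is the direct image of a line bundle on it. Hitchin \cite{Hi} built
his integrable system on this construction. Beauville, Narasimhan and Ramanan
\cite{BNR} proved that it reaches the \emph{general} vector bundle.

Their argument applies to bundles with no non-zero nilpotent Higgs field. It does not
cover the other stable bundles, which are called wobbly, or the unstable ones. An arbitrary
bundle can be reached if $K$ is replaced by a sufficiently positive line bundle
\cite{HN,Ni}, but the curves obtained are then no longer those of Hitchin's system.
For $K$ itself, Nollau \cite{No1,No2} asked whether every stable bundle of rank two
comes from the general spectral curve, and proved that a general wobbly bundle does.

The question studied here is which bundles, of any rank and stable or not, come from
smooth spectral curves. There is an evident obstruction: some subbundle may be preserved
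by all Higgs fields. We identify these subbundles by a condition on their extension
class (Condition \ref{cond:main}), and we prove that on a non-hyperelliptic curve they
are the only obstruction. It follows that all stable bundles of rank $r$ come from smooth
spectral curves exactly when $r\leq g$. We then pass from some spectral curve to the
general one.

The method is to project the universal spectral curve to $C$ instead of to the space of
Higgs fields. The fibers are then determinantal hypersurfaces in linear spaces of
matrices. These linear spaces turn out to be coisotropic for the trace form, and this
property controls the singularities in all ranks at once.

\section{Outline of the Paper}

Subsection \ref{ssec:notation} fixes the notation and the condition that appears in our
criteria. Subsection \ref{ssec:results} presents the results in the order in which they are
proved.

\subsection{Notation}\label{ssec:notation}
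We work over $\C$. Let $C$ be a smooth connected projective curve of genus $g\geq2$
with canonical bundle $K$, and let $E$ be a vector bundle of rank $r\geq 2$ on $C$. Write
\begin{itemize}
\item $H=H^0(C,\sEnd E\otimes K)$ for the space of Higgs fields on $E$,
\item $\A=\bigoplus_{i=1}^rH^0(C,K^i)$ for the Hitchin base,
\item $h_E:H\to\A$, $\varphi\mapsto(\frac1i\tr\varphi^i)_{i}$, for the
\emph{restricted Hitchin map},
\item $X_\varphi$ for the \emph{spectral curve} $\det(\varphi-\lambda)=0$ in the total
space of $K$,
\item $f:X_\varphi\to C$ for the projection.
\end{itemize}
By Newton's identities, $\A$ parametrizes the spectral curves of degree $r$. We say that
$E$ \emph{comes from} a smooth spectral curve $X$ if $E\cong f_*L$ for a line bundle $L$
on $X$. The curve $C$ is \emph{bielliptic} if it is a double cover of a curve of genus one.

If $W$ is a vector space, $v\in W$ and $w\in W^*$, then $v\otimes w$ is the endomorphism
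$u\mapsto w(u)v$. Orthogonality in $\End W$ refers to the form $\tr(AB)$.

\begin{defn}
Let $F\neq 0,E$ be a subbundle of $E$, with quotient $Q$ and extension class
$\xi\in\Ext^1(Q,F)$. We call $F$ \emph{rigid} if the map
$$\End F\oplus\End Q\longrightarrow\Ext^1(Q,F),\qquad (a,b)\mapsto a\xi-\xi b,$$
is surjective. Equivalently, $\xi$ has a dense orbit under $\Aut F\times\Aut Q$.
\end{defn}

\begin{cond}\label{cond:main}
The bundle $E$ has no rigid subbundle.
\end{cond}

\subsection{Results}\label{ssec:results}
Section \ref{sec:overview} recalls the spectral correspondence and the earlier work.
Section \ref{sec:basic} describes, by means of residues, the values that Higgs fields
take at given points.

Section \ref{sec:coiso} is linear algebra. Its main result is that the determinant defines
a normal hypersurface in any coisotropic space of matrices with no invariant
subspace (Proposition \ref{prop:normal}).

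In Section \ref{sec:rigid} we prove that a subbundle is rigid if and only if every Higgs
field preserves it (Proposition \ref{prop:rigid}). We also show that a stable bundle
satisfies Condition \ref{cond:main} if $r\leq g$ or if $r$ divides its degree
(Proposition \ref{prop:stable}).

Section \ref{sec:smooth} contains the first main result, Theorem \ref{thm:smooth}:
\begin{quote}
\emph{If $C$ is not hyperelliptic, then $E$ comes from a smooth spectral curve if and only
if it has no rigid subbundle.}
\end{quote}

In Section \ref{sec:examples} we give three examples. The first shows that on every
curve, and in every rank $r>g$, there are stable bundles all of whose spectral curves
are reducible. So the bound $r\leq g$ is sharp (Corollary \ref{cor:threshold}). The other
two show that hyperelliptic curves must be excluded from both main results, and bielliptic
curves from the second.

In Section \ref{sec:corr} we compute the correspondences on the spectral curve of the
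generic Higgs field on $E$. Section \ref{sec:dominance} deduces the second main result,
Theorem \ref{thm:dominant}:
\begin{quote}
\emph{If $g\geq4$ and $C$ is neither hyperelliptic nor bielliptic, then $h_E$ is dominant
if and only if $E$ has no rigid subbundle.}
\end{quote}
We do not decide whether this second statement extends to non-bielliptic plane quartics.
The first statement does apply to them.

\section{An Overview of the Spectral Correspondence}\label{sec:overview}

We use the following form of the correspondence, due to Hitchin \cite{Hi} and to
Beauville, Narasimhan and Ramanan \cite[Proposition 3.6]{BNR}.

\begin{thm}\label{thm:BNR}
Let $f:X\to C$ be a smooth spectral curve. Sending $L$ to $f_*L$, with the Higgs field
induced by multiplication by $\lambda$, gives a bijection from $\Pic X$ to the set of
isomorphism classes of Higgs bundles with spectral curve $X$.
\end{thm}

One has $f_*\O_X=\bigoplus_{i=1}^rK^{1-i}$. Hence $h^0(\O_X)=1$, and a smooth spectral
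curve is irreducible. If $X_\varphi$ is smooth, the eigenspaces of $\varphi$ are lines, and they
form a line subbundle of $f^*E$. The inclusion $f_*\O_{X_\varphi}\subset\sEnd E$ induces a map
\begin{equation}\label{eq:kappa}
\kappa_\varphi:H^1(\O_{X_\varphi})=\bigoplus_{i=1}^rH^1(K^{1-i})\longrightarrow H^1(\sEnd E),
\qquad (a_i)\mapsto\sum_i a_i\varphi^{i-1}.
\end{equation}
This is the Kodaira--Spencer map of the family $L\mapsto f_*L$ at the line bundle
attached to $\varphi$.

A bundle is \emph{very stable} if it has no non-zero nilpotent Higgs field. Laumon \cite{La}
proved that the general bundle is very stable. For such a bundle $h_E$ is finite and
surjective, so $E$ comes from every smooth spectral curve. Pauly and Pe\'on-Nieto \cite{PP}
showed that, for stable $E$, the map $h_E$ is proper only when $E$ is very stable. The
finiteness argument therefore reaches no other stable bundle.

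The closest work to ours is that of Nollau on stable bundles of rank two. The question of
the dominance of $h_E$ is raised in \cite{No1}, where it is needed for the Brill--Noether
theory of spectral curves. It is answered for a general wobbly bundle in \cite{No2}. These
papers contain further partial results, and we claim no priority for the case of stable bundles
of rank two in Theorem \ref{thm:smooth}. Over $\PP^1$, the analogous problem is to find the
splitting types of direct images, and it is treated in \cite{LV,No1}.

\section{Basic Material}\label{sec:basic}

At a point $p\in C$, we trivialize $K$ and $\O(p)$ by a local coordinate. The value of a
Higgs field at $p$, and the residue of a section of $\sEnd E(p)$, are then elements of
$\End E_p$. Set
$$V_p=\{\varphi(p):\varphi\in H\}\subset\End E_p.$$
This subspace does not depend on the coordinate. It contains $\Id$, because $K$ has no
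base point.

\begin{lem}\label{lem:residue}
Let $p_1,\dots,p_n$ be distinct points and let $A_i\in\End E_{p_i}$. There is a section of
$\sEnd E(p_1+\dots+p_n)$ with residues $A_i$ if and only if
$\sum_i\tr(A_i\varphi(p_i))=0$ for all $\varphi\in H$.
\end{lem}

\begin{proof}
The obstruction is the image of $(A_i)$ under the connecting map
$\bigoplus_i\End E_{p_i}\to H^1(\sEnd E)$. By Serre duality, this map is the transpose of
the evaluation map of $H$.
\end{proof}

\begin{cor}\label{cor:traces}
If $h^0(\O(sp))=1$, then $\tr A^j=0$ for all $A\in V_p^\perp$ and all $1\leq j\leq s$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:residue}, $A$ is the residue of a section $\widetilde A$ of $\sEnd E(p)$.
The function $\tr\widetilde A^j$ lies in $H^0(\O(jp))$, so it is constant. Its polar
coefficient of order $j$ is $\tr A^j$.
\end{proof}

\begin{lem}\label{lem:dh}
Suppose that $X_\varphi$ is smooth. Under Serre duality, $\kappa_\varphi$ is the transpose of
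the differential of $h_E$ at $\varphi$. Moreover,
\begin{equation}\label{eq:dim}
\dim H=\dim\A+h^0(\sEnd E)-1.
\end{equation}
\end{lem}

\begin{proof}
The differential is $\psi\mapsto(\tr\varphi^{i-1}\psi)_i$; compare this with
(\ref{eq:kappa}). By Riemann--Roch, $\dim H=r^2(g-1)+h^0(\sEnd E)$ and
$\dim\A=r^2(g-1)+1$.
\end{proof}

By an \emph{irreducible family} of rank one endomorphisms $v_s\otimes w_s$ of $W$ we
mean a morphism $s\mapsto([v_s],[w_s])$ from an irreducible variety to
$\PP(W)\times\PP(W^*)$. Here and below, projective spaces parametrize lines.

\begin{lem}\label{lem:rankone}
Let $v_s\otimes w_s$ and $v'_t\otimes w'_t$ be two irreducible families which are
orthogonal for all $s$ and $t$.
\begin{enumerate}
\item The vectors $v_s$ and the vectors $v'_t$ cannot both span $W$.
\item If the two families coincide, then $w_s(v_t)=0$ for all $s,t$.
\end{enumerate}
\end{lem}

\begin{proof}
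The trace of the product is $w_s(v'_t)\,w'_t(v_s)$. The product of the two parameter spaces
is irreducible, so one of the two factors vanishes identically. Both claims follow.
\end{proof}

\section{Coisotropic Spaces of Matrices}\label{sec:coiso}

In this section, $W$ is a vector space of dimension $r\geq2$.

\begin{defn}
A linear subspace $V\subset\End W$ is \emph{coisotropic} if $\Id\in V$ and the trace form
vanishes identically on $V^\perp$. It is \emph{irreducible} if it preserves no subspace
other than $0$ and $W$.
\end{defn}

Both properties pass to the transposed space in $\End W^*$. Note that
$v\otimes w\in V^\perp$ if and only if $w$ vanishes on $Vv$. By Corollary
\ref{cor:traces}, $V_p$ is coisotropic whenever $h^0(\O(2p))=1$. In the rest of this
section, $V$ is coisotropic.

\subsection{Invariant Subspaces}

\begin{lem}\label{lem:chain}
The $V$-invariant subspaces of $W$ are totally ordered by inclusion.
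\end{lem}

\begin{proof}
Suppose that $U_1$ and $U_2$ are invariant and that neither contains the other. Choose
$v_i\in U_i$ and $w_i$ vanishing on $U_i$ with $w_1(v_2)w_2(v_1)\neq0$. Then
$v_1\otimes w_1$ and $v_2\otimes w_2$ lie in $V^\perp$ and are not orthogonal, a
contradiction.
\end{proof}

\begin{lem}\label{lem:span}
Let $Z\subset\PP(W)$ be an irreducible subvariety with linear span $\PP(U)$. Then
$Vv\supset U$ for general $[v]\in Z$.
\end{lem}

\begin{proof}
Let $Z^\circ\subset Z$ be the dense open set on which $\dim Vv$ is maximal. We may assume
that $Vv\neq W$ there. The pairs $([v],[w])$ with $[v]\in Z^\circ$ and $w(Vv)=0$ form a
projective bundle over $Z^\circ$, hence an irreducible family in $V^\perp$. By Lemma
\ref{lem:rankone}(2), every such $w$ vanishes on $U$.
\end{proof}

\subsection{Degeneration to Triangular Matrices}
The next proof degenerates $V$ to a space fixed by a Borel subgroup. Draisma, Kraft and
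Kuttler \cite{DKK} used this device for spaces of nilpotent elements.

\begin{lem}\label{lem:borel}
\begin{enumerate}
\item The general element of $V$ has $r$ distinct eigenvalues.
\item The elements of corank at least $2$ have codimension at least $3$ in $V$.
\item If $\tr A^3=\tr A^4=0$ for all $A\in V^\perp$, then the elements with at most $r-2$
distinct eigenvalues have codimension at least $2$ in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis of $W$. Let $\ft$ and $\fn$ be the spaces of diagonal and of strictly upper
triangular matrices. Put $s=2$ for (1) and (2), and $s=4$ for (3). Then $\tr A^j=0$ on
$V^\perp$ for $1\leq j\leq s$.

By Borel's fixed point theorem, the closure of the conjugacy class of $V$ in the
Grassmannian contains a space $V_0$ normalized by the upper triangular group. The same
traces vanish on $V_0^\perp$. Being normalized by the diagonal torus, $V_0^\perp$ is the
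sum of a subspace $\fa\subset\ft$ and of lines spanned by elementary matrices $e_{ij}$,
$i\neq j$. If it contained $e_{ji}$ with $i<j$, it would contain
$[e_{ij},e_{ji}]=e_{ii}-e_{jj}$, which is not isotropic. Hence
$V_0^\perp\subset\fa\oplus\fn$, and
$$V_0\supset V_1:=(\fa^\perp\cap\ft)\oplus\fn .$$

Let $N\subset\End W$ be a closed cone invariant under conjugation. Then
$$\operatorname{codim}_V(N\cap V)\geq\operatorname{codim}_{V_0}(N\cap V_0)
\geq\operatorname{codim}_{V_1}(N\cap V_1).$$
The first inequality is the semicontinuity of fiber dimension. The second holds because
every component of $N\cap V_0$ meets $V_1$ at the origin. So it suffices to prove the
three assertions for $V_1$.

Let $\lambda_1,\dots,\lambda_r$ be the diagonal entries, viewed as linear forms on $V_1$. A
relation $\sum c_i\lambda_i=0$ holds exactly when $\operatorname{diag}(c_i)\in\fa$. In that
case the first $s$ power sums of the $c_i$ vanish. By Newton's identities, either all the
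$c_i$ vanish or more than $s$ of them are non-zero. Thus any $s$ or fewer of the
$\lambda_i$ are linearly independent.

Assertion (1) follows at once. An element of $V_1$ of corank at least $2$ lies in one of
the linear spaces $\lambda_i=\lambda_j=0$, $i\neq j$. Each of these has codimension $2$ and
contains a nilpotent Jordan block, which has corank $1$. This gives (2). Finally, for $s=4$ the
forms $\lambda_i-\lambda_j$, $i<j$, are pairwise non-proportional. This gives (3).
\end{proof}

\subsection{The Determinantal Hypersurface}
Let $\D\subset V$ be the hypersurface defined by the determinant.

\begin{prop}\label{prop:normal}
The hypersurface $\D$ is reduced. If $V$ is irreducible, then $\Sing\D$ has codimension at
least $3$ in $V$. In that case $\D$ is normal and irreducible.
\end{prop}

\begin{proof}
Every factor of $\det|_V$ is homogeneous and non-zero at $\Id$. A repeated factor would
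therefore give every element of $V$ a multiple eigenvalue, against Lemma
\ref{lem:borel}(1). So $\D$ is reduced.

Let $V$ be irreducible, and suppose that $\Sigma$ is a component of $\Sing\D$ of
codimension $2$ in $V$. By Lemma \ref{lem:borel}(2), a general $\varphi\in\Sigma$ has
corank one. Let $v$ and $w$ span the kernels of $\varphi$ and of its transpose. The
differential of the determinant at $\varphi$ is a non-zero multiple of
$\psi\mapsto w(\psi v)$. Hence $v\otimes w\in V^\perp$.

Let $U$ be the span of the vectors $v$ as $\varphi$ varies. By Lemma
\ref{lem:rankone}(2), each $w$ vanishes on $U$. In particular $w(v)=0$ and $U\neq W$, so
$U$ is not invariant. Together with Lemma \ref{lem:span}, this shows that
$$\dim Vv\geq\dim U+1\qquad\text{for general }\varphi\in\Sigma.$$

Let $T\subset V$ be the tangent space of $\Sigma$ at a general point $\varphi$.
Differentiating $\varphi v=0$ along $\psi\in T$ gives $\psi v=-\varphi\dot v$ with
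$\dot v\in U$. So $Tv\subset\varphi(U)$, a space of dimension $\dim U-1$. The surjection
$$V/T\longrightarrow Vv/Tv$$
has a source of dimension $2$ and a target of dimension at least $2$. It is therefore an
isomorphism. Consequently, every linear form on $V$ which vanishes on $T$ can be written
as $\psi\mapsto w_1(\psi v)$ with $w_1\in W^*$. By the same argument for the transposed
space, it can also be written as $\psi\mapsto w(\psi v_1)$ with $v_1\in W$.

The map $\Sigma\to V/\C\Id$ has finite fibers, because a matrix has finitely many
eigenvalues. It is thus an immersion at the general point, and $\Id\notin T$. Choose a
linear form $\ell$ on $V$ with $\ell(T)=0$ and $\ell(\Id)=1$, and write
$$\ell(\psi)=w_1(\psi v)=w(\psi v_1).$$
Then $w_1(v)=w(v_1)=1$, and $A=v\otimes w_1-v_1\otimes w$ lies in $V^\perp$. But
$$\tr A^2=w_1(v)^2-2\,w_1(v_1)\,w(v)+w(v_1)^2=2,$$
which contradicts coisotropy.

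A hypersurface which is regular in codimension one is normal. A normal cone is irreducible.
\end{proof}

\begin{cor}\label{cor:kernel}
If $V$ is irreducible, the rational map $\D\dashrightarrow\PP(W)$,
$\varphi\mapsto\ker\varphi$, is dominant.
\end{cor}

\begin{proof}
Let $Z$ be the closure of the image, and let $\PP(U)$ be its span. Take a general
$\varphi\in\D$, with kernel $\C v$ and tangent hyperplane $T\subset V$. As above, $Tv$ lies in
the image under $\varphi$ of the tangent space at $v$ to the cone over $Z$. Hence
$\dim Tv\leq\dim Z$. By Lemma \ref{lem:span},
$$\dim U\leq\dim Vv\leq\dim Z+1\leq\dim U.$$
So $Z=\PP(U)$ and $Vv=U$. Then $U$ is invariant, and $U=W$.
\end{proof}

\begin{cor}\label{cor:monodromy}
Suppose that $V$ is irreducible and that $\tr A^3=\tr A^4=0$ on $V^\perp$. Then the
eigenvalues of the elements of $V$ have the full symmetric group as monodromy group.
\end{cor}

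\begin{proof}
The variety $\{(\varphi,\lambda):\det(\varphi-\lambda)=0\}$ is isomorphic to $\D\times\C$.
It is irreducible, so the group is transitive. The group is generated by loops around the
components of the discriminant hypersurface in $V$. By Lemma \ref{lem:borel}(3), each such
loop acts trivially or as a transposition. A transitive permutation group generated by
transpositions is the symmetric group.
\end{proof}

\section{Rigid Subbundles}\label{sec:rigid}

In this section, $C$ may be hyperelliptic.

\begin{prop}\label{prop:rigid}
A subbundle $F\neq0,E$ is rigid if and only if it is preserved by every Higgs field on $E$.
\end{prop}

\begin{proof}
Put $Q=E/F$, and let $\fp\subset\sEnd E$ be the subbundle of endomorphisms which preserve
$F$. The connecting map of
$$0\longrightarrow\sHom(Q,F)\longrightarrow\fp\longrightarrow\sEnd F\oplus\sEnd Q
\longrightarrow0$$
is $(a,b)\mapsto\pm(a\xi-\xi b)$. So $F$ is rigid if and only if
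\begin{equation}\label{eq:top}
H^1(\sHom(Q,F))\longrightarrow H^1(\fp)
\end{equation}
is zero. If it is, then $H^1(\sHom(Q,F))\to H^1(\sEnd E)$ is zero. Its transpose
$H\to H^0(\sHom(F,Q)\otimes K)$ is then zero too, which says that all Higgs fields preserve
$F$.

Conversely, suppose that they do. Let $q\in C$ and $N\in\Hom(Q_q,F_q)$. Then
$N\in V_q^\perp$, so $N$ is the residue of a section $B$ of $\sEnd E(q)$. For general $p$ we
have $h^0(\O(p+q))=1$. Thus $\tr(AB)$ is constant for every section $A$ of $\sEnd E(p)$.
Taking the residue at $p$ and using Lemma \ref{lem:residue}, we find that
$B(p)\in(V_p^\perp)^\perp=V_p$. Hence $B$ preserves $F$ at the general point, and $B$ is a
section of $\fp(q)$.

This means that (\ref{eq:top}) kills the class of the principal part $N$ at $q$. As $q$ and
$N$ vary, these classes span $H^1(\sHom(Q,F))$. Indeed, an element of the Serre dual space
which annihilates them is a section vanishing at every point.
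\end{proof}

\begin{cor}\label{cor:irreducible}
If $E$ satisfies Condition \ref{cond:main}, then $V_p$ is coisotropic and irreducible for all
but finitely many $p$.
\end{cor}

\begin{proof}
For all but finitely many $p$ we have $h^0(\O(2p))=1$, so $V_p$ is coisotropic. Fix
$0<k<r$. The $V_p$-invariant subspaces of dimension $k$, for varying $p$, form a closed
subset of the Grassmann bundle of $E$. By Lemma \ref{lem:chain}, this subset has at most
one point over a general $p$. If it dominated $C$, it would contain a section. This section
would be a subbundle preserved by all Higgs fields, against Proposition \ref{prop:rigid}.
\end{proof}

\begin{prop}\label{prop:stable}
Let $E$ be a stable bundle with a rigid subbundle. Then $r\geq g+1$, and $r$ does not
divide $\deg E$.
\end{prop}

\begin{proof}
Let $F$ be rigid, with quotient $Q$. Let $Q_1$ be a stable subbundle of $Q$ of the largest
possible slope. Semistable bundles of a fixed slope form an abelian category in which the
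stable ones are simple. So the sum of all copies of $Q_1$ in $Q$ is a subbundle
$Q_1^{\oplus m}$, and it is preserved by $\End Q$. Dually, $F$ has a quotient $F_1^{\oplus n}$
to which all its endomorphisms descend, with $F_1$ stable of the smallest possible slope. By
the stability of $E$,
$$\mu(F_1)\leq\mu(F)<\mu(Q)\leq\mu(Q_1).$$
Riemann--Roch then gives
$$\dim\Ext^1(Q_1,F_1)=(g-1)\rk F_1\rk Q_1+\deg\sHom(F_1,Q_1)\geq g.$$

Since $C$ is a curve, the map $\Ext^1(Q,F)\to\Ext^1(Q_1^{\oplus m},F_1^{\oplus n})$ is
surjective. Let $\xi_0$ be the image of $\xi$. By rigidity, $(a,b)\mapsto a\xi_0-\xi_0b$ maps
$M_n(\C)\oplus M_m(\C)$ onto the latter space. It kills $(\Id,\Id)$, so
$$g\,mn\leq m^2+n^2-1.$$
Put $t=m+n$, so that $mn\geq t-1$. Then $t^2-1\geq(g+2)mn\geq(g+2)(t-1)$. Hence
$r\geq t\geq g+1$.

Now suppose that $r$ divides $\deg E$. After a twist, $\deg E=0$. Choose a point $p$, a
non-zero $v\in F_p$, and a non-zero $w\in E_p^*$ vanishing on $F_p$. By Proposition
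\ref{prop:rigid} and Lemma \ref{lem:residue}, $v\otimes w$ is the residue of a section $A$ of
$\sEnd E(p)$. As the residue has rank one, all minors of $A$ have at most a simple pole. So the
characteristic polynomial of $A$ has constant coefficients. After subtracting an eigenvalue,
we may assume that the image $I\subset E(p)$ of $A$ has rank strictly between $0$ and $r$.
Stability gives $\deg I\geq1$. The subsheaf $I\cap E$ has colength at most one in $I$, again
because the residue has rank one. Thus $\deg(I\cap E)\geq0$, which contradicts stability.
\end{proof}

\section{Smooth Spectral Curves}\label{sec:smooth}

\begin{prop}\label{prop:smooth}
Let $C'\subset C$ be the open set of points with $h^0(\O(2p))=1$. If $E$ satisfies
Condition \ref{cond:main}, then $X_\varphi$ is smooth at all points over $C'$ for general
$\varphi\in H$.
\end{prop}

\begin{proof}
Consider the hypersurface
$$\X'=\{(\varphi,p,\lambda):\det(\varphi(p)-\lambda)=0\}\subset H\times T^*C'$$
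and project it to $C'$. Its fiber over $p$ is the inverse image of the determinantal
hypersurface $\D_p\subset V_p$ under the linear surjection
$$H\oplus K_p\longrightarrow V_p,\qquad(\varphi,\lambda)\mapsto\varphi(p)-\lambda .$$
Let $S\subset\X'$ be the closed set of singular points of these fibers. Then
$\X'\setminus S$ is smooth.

By Proposition \ref{prop:normal}, each fiber of $S\to C'$ has dimension at most
$\dim H-1$. By the same proposition and Corollary \ref{cor:irreducible}, all but finitely
many have dimension at most $\dim H-2$. So $\dim S<\dim H$, and the fiber of $\X'\to H$ over
a general $\varphi$ misses $S$. This fiber is the part of $X_\varphi$ over $C'$. It is smooth by
generic smoothness.
\end{proof}

\begin{thm}\label{thm:smooth}
Let $C$ be a non-hyperelliptic curve and let $E$ be any vector bundle of rank $r\geq2$ on
$C$. The following are equivalent:
\begin{enumerate}
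\item $E$ comes from a smooth spectral curve;
\item some Higgs field on $E$ preserves no subbundle other than $0$ and $E$;
\item $E$ has no rigid subbundle;
\item the general Higgs field on $E$ has a smooth spectral curve.
\end{enumerate}
\end{thm}

\begin{proof}
A smooth spectral curve is integral, whereas an invariant subbundle gives a factor of the
characteristic polynomial. So (1) implies (2) by Theorem \ref{thm:BNR}. Next, (2) implies (3)
by Proposition \ref{prop:rigid}. Since $C'=C$, Proposition \ref{prop:smooth} shows that (3)
implies (4). Finally, (4) implies (1) by Theorem \ref{thm:BNR}.
\end{proof}

\begin{rem}
The argument applies to Higgs fields with values in a line bundle $N$ of degree at least $2g$,
on any $C$. Such an $N$ has no base point. The space $V_p^\perp$ now consists of the residues
of sections of $\sEnd E\otimes KN^{-1}(p)$. It is isotropic because $K^2N^{-2}(2p)$ has
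negative degree. So the general $N$-valued Higgs field on $E$ has a smooth spectral curve,
unless one subbundle $F\neq 0,E$ is preserved by all of them.
\end{rem}

\section{Examples}\label{sec:examples}

The three examples below show that the bound on the rank and the hypotheses on the curve
are needed.

\subsection{Picard bundles}\label{ssec:picard}
Let $M$ be a line bundle of degree $a\geq1$. Consider the universal extension
$$0\longrightarrow M^{-1}\longrightarrow E\longrightarrow H^1(M^{-1})\otimes\O
\longrightarrow0 .$$
Its class is the identity of $H^1(M^{-1})$, so the subbundle $M^{-1}$ is rigid. The rank of $E$
is $r=a+g$, and its slope is $-a/r>-1$. Up to duality and twist, $E$ is the restriction of a
Picard bundle to the curve, and its stability is known from Ein and Lazarsfeld \cite{EL}. We
include a direct proof.

Let $G\subset E$ be a subbundle of rank $s$, with $0<s<r$. If $G$ contains $M^{-1}$, then
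$G/M^{-1}$ embeds in a trivial bundle, and $\mu(G)\leq-a/s<\mu(E)$. Otherwise $G$ itself
embeds in a trivial bundle. After a linear projection, it embeds in $\O^{\oplus s}$ with a
torsion cokernel of length $-\deg G$. We have $H^0(E)=0$, because the connecting map is an
isomorphism. So $H^0(\O^{\oplus s})$ injects into the sections of the cokernel, and
$\mu(G)\leq-1<\mu(E)$.

Thus $E$ is stable, and every spectral curve of $E$ contains the graph of a $1$-form.
Combining this with Proposition \ref{prop:stable} and Theorem \ref{thm:smooth}, we obtain
the following.

\begin{cor}\label{cor:threshold}
Let $C$ be non-hyperelliptic. All stable bundles of rank $r$ on $C$ come from smooth
spectral curves if and only if $r\leq g$. All stable bundles of integral slope do, whatever
their rank.
\end{cor}

\subsection{Hyperelliptic curves}\label{ssec:hyperelliptic}
Let $p$ be a Weierstrass point of a hyperelliptic curve $C$. Let $x$ be a function with polar
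divisor $2p$, and let $z$ be a formal coordinate at $p$ with $x=z^{-2}$. Define $E$ to be
$\O^{\oplus2}$ on $C\setminus\{p\}$, extended over $p$ by the frame
$$e_1=(z^{-1},z^{-2}),\qquad e_2=(z,-1).$$
Then $\det E=\O(p)$, and the first coordinate gives an exact sequence
$0\to\O\to E\to\O(p)\to0$. A splitting would be a section $(1,c)=ae_1+be_2$ with
$a(0)=b(0)=0$. This forces $a=z+O(z^3)$. The function $c$ would then have a single simple
pole, which is impossible. So the sequence does not split, and $E$ is stable. By Proposition
\ref{prop:stable}, $E$ satisfies Condition \ref{cond:main}.

The matrices
$A=\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}0&0\\2&0\end{smallmatrix}\right)$
are endomorphisms of $E$ away from $p$. In the frame $(e_1,e_2)$,
$$A=\begin{pmatrix}z^{-1}&0\\0&-z^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}z&z^3\\-z^{-1}&-z\end{pmatrix},\qquad
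AB=\begin{pmatrix}1&z^2\\z^{-2}&1\end{pmatrix}.$$
Write a traceless Higgs field in this frame as
$\varphi=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)dz$.
The forms $\tr(A\varphi)$, $\tr(B\varphi)$ and $\tr(AB\varphi)$ have no pole except at $p$, so
their residues vanish. This gives
$$\alpha(0)=\beta(0)=\beta'(0)=0.$$
The spectral curve $\lambda^2=\alpha^2+\beta\gamma$ is therefore singular over $p$. Adding a
scalar to $\varphi$ only translates the curve. So Theorem \ref{thm:smooth} fails on every
hyperelliptic curve.

\subsection{Bielliptic curves}\label{ssec:bielliptic}
Let $\pi:C\to C_0$ be a double cover of a curve of genus one, with $g\geq3$. Then
$\pi_*\O=\O\oplus N^{-1}$ and $K=\pi^*N$, where $\deg N=g-1$. Let $E=\pi^*E_0$, with $E_0$
stable of rank $r$ and degree $1$. The bundle $\sEnd E_0\otimes N$ is semistable of slope at
least $2$, so it is globally generated. Hence $V_p=\End E_p$ for all $p$, and $E$ satisfies
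Condition \ref{cond:main}.

By the projection formula, $H=H^0(\sEnd E_0\otimes N)\oplus H^0(\sEnd E_0)$. The second
summand consists of scalars. So every traceless Higgs field $\varphi$ is pulled back from
$C_0$, and $\tr\varphi^2\in\pi^*H^0(N^2)$. This space has dimension $2g-2<3g-3$. Thus $h_E$
is not dominant.

\section{Correspondences}\label{sec:corr}

In this section we assume that $g\geq4$, that $C$ is neither hyperelliptic nor bielliptic, and
that $E$ satisfies Condition \ref{cond:main}.

Let $H^\circ\subset H$ be the dense open set of Higgs fields with smooth spectral curve. Let
$\X\to H^\circ$ be the family of these curves, and put $\Y=\X\times_{H^\circ}\X$. Both $\X$ and
$\Y$ are smooth and irreducible. We compute the divisors on $\Y$ by fibering it over the space
of pairs of points. This is the usual way to control the endomorphisms of a generic Jacobian
in a linear system; compare \cite{CG}. What has to be proved here is that pairs of points
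impose independent conditions.

\subsection{Pairs of Eigenlines}
Taking eigenlines defines a morphism $\X\to\PP(E)$. It is dominant by Corollaries
\ref{cor:irreducible} and \ref{cor:kernel}. For $x=(p,[v])\in\PP(E)$, put
$$\T_x=\Hom(\C v,E_p/\C v)\otimes K_p .$$
The kernel of the evaluation map $H\to\T_x$ consists of the Higgs fields having $v$ as an
eigenvector. By Lemma \ref{lem:span}, applied to $Z=\PP(E_p)$, this map is surjective for
general $x$. Let $\Omega\subset\PP(E)\times\PP(E)$ be the open set of pairs $(x,x')$ for which
$H\to\T_x\oplus\T_{x'}$ is surjective. Let $\Y_\Omega$ be its inverse image in $\Y$.

\begin{lem}\label{lem:pairs}
Let $\Gamma\subset\Y$ be a closed irreducible subset which dominates $\X$ under both
projections and does not lie over the diagonal of $C\times C$. Then $\Gamma$ meets
$\Y_\Omega$.
\end{lem}

\begin{proof}
Suppose that it does not. The closure $Z$ of the image of $\Gamma$ in $\PP(E)\times\PP(E)$ is
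irreducible, misses $\Omega$, and dominates both factors. Let $\zeta=(x,x')$ be a general
point of $Z$, with $x=(p,[v])$ and $x'=(q,[v'])$. Then $p\neq q$. The space $H$ surjects onto
$\T_x$ and onto $\T_{x'}$, but not onto their sum. So there is a relation
$$w(\varphi(p)v)+w'(\varphi(q)v')=0\qquad\text{for all }\varphi\in H,$$
with $w$ and $w'$ both non-zero. By Lemma \ref{lem:residue}, there is a section $A_\zeta$ of
$\sEnd E(p+q)$ with residues $v\otimes w$ and $v'\otimes w'$.

Replace $Z$ by a dense open subset. By generic base change, we may assume that $A_\zeta$
depends algebraically on $\zeta\in Z$, and that both residues are non-zero for all $\zeta$. We
may also assume that both projections $Z\to\PP(E)$ are smooth.

Fix a general $p\in C$. By a \emph{branch} at $p$ we mean a component of the fiber over $p$ of
either of the two maps $Z\to C$. A branch dominates $\PP(E_p)$, by smoothness. So the
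residues at $p$ along a branch form an irreducible family of rank one endomorphisms whose
images span $E_p$. Lemma \ref{lem:rankone}(1) now gives the following.
\begin{quote}
$(\ast)$ Any two branches at $p$, distinct or not, contain points $\zeta_1$ and $\zeta_2$
such that the function $\tr(A_{\zeta_1}A_{\zeta_2})$ has a pole of order exactly $2$ at $p$.
\end{quote}

In particular, $\tr(A_{\zeta_1}A_{\zeta_2})$ is non-constant for some
$(\zeta_1,\zeta_2)\in Z\times Z$. This is an open condition, so it holds for a general pair.
For a general pair, the poles $p_1,q_1$ of $A_{\zeta_1}$ and $p_2,q_2$ of $A_{\zeta_2}$ are four
distinct points. Thus
$$h^0(\O(p_1+q_1+p_2+q_2))\geq2 .$$
Embed $C$ canonically in $\PP^{g-1}$. By Riemann--Roch, the four points lie in a plane, so the
secant lines $\overline{p_1q_1}$ and $\overline{p_2q_2}$ meet. Meeting is a closed condition.
Hence any two of the secants parametrized by $Z$ meet.

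Lines which meet pairwise lie in one plane or pass through one point. Our secants cover a
dense subset of $C$, and $g\geq4$, so they pass through a point $o$. The projection from $o$
maps $C$ with degree $m\geq2$ onto a non-degenerate curve in $\PP^{g-2}$, of degree
$d\geq g-2$. Here $md$ equals $2g-3$ or $2g-2$, according to whether $o$ lies on $C$ or not.
Only two cases are possible.

In the first case, $m=2$ and $d=g-1$. A non-degenerate curve of degree $n+1$ in $\PP^n$,
$n\geq2$, has geometric genus at most $1$, by Clifford's theorem and Riemann--Roch. So $C$ is
hyperelliptic or bielliptic, which we have excluded.

In the second case, $g=4$, $m=3$ and $d=2$. Then $C$ is a triple cover of a conic, and its
fibers $D$ satisfy $2D\sim K$. The curve of ordered pairs of distinct points in a fiber is either
irreducible, or it has two components which are exchanged by swapping the factors. The image of
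$Z$ is dense in a component of this curve. So, for a general fiber $D=p+q+q'$, there is a branch at
$p$ whose second pole is $q$, and one whose second pole is $q'$. By $(\ast)$, some function in
$H^0(\O(D+p))$ has a double pole at $p$. However, Riemann--Roch gives
$$h^0(\O(D+p))=1+h^0(\O(D-p))=2=h^0(\O(D)).$$
This contradiction completes the proof.
\end{proof}

\subsection{The Generic Prym Variety}
Let $k=\C(H)$, and let $X$ be the generic fiber of $\X\to H^\circ$. It is a smooth curve over
$k$. Let $P\subset\Jac X$ be the identity component of the kernel of the norm map $\Nm$ to the
Jacobian of $C$.

\begin{prop}\label{prop:pic}
The group $\Pic(X\times_kX)$ is generated by the diagonal $\Delta$, by pull-backs from the
two factors, and by pull-backs from $C\times C$.
\end{prop}

\begin{proof}
Lemma \ref{lem:pairs}, applied to $\Gamma=\Y$, shows that $\Y_\Omega$ is not empty. The kernels
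of the maps $H\to\T_x\oplus\T_{x'}$ form a vector bundle over $\Omega$. The variety
$\Y_\Omega$ maps bijectively onto the open subset of its total space where
$\varphi\in H^\circ$. By Zariski's main theorem, this map is an isomorphism. Hence
$\Pic(\PP(E)\times\PP(E))\to\Pic\Y_\Omega$ is surjective.

It follows that $\Pic\Y$ is generated by pull-backs from $C\times C$, by the two tautological
line bundles, and by the prime divisors $\Gamma$ which miss $\Y_\Omega$. The tautological
bundles are pulled back from the two factors $\X$. If $\Gamma$ fails to dominate one factor, it
is the pull-back of a divisor on that factor, since the fibers of $\Y\to\X$ are smooth connected
curves. By Lemma \ref{lem:pairs}, every other $\Gamma$ lies over the diagonal $\Delta_C$ of
$C\times C$.

The restriction $\Pic\Y\to\Pic(X\times_kX)$ is surjective. On $X\times_kX$, the pull-back of
$\Delta_C$ is a reduced divisor $\Delta+\Delta'$. It remains to show that $\Delta'$ is
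irreducible, that is, that the monodromy of $\X\to H^\circ\times C$ is doubly transitive.

Take a general $p$. Since $g\geq4$, we have $h^0(\O(4p))=1$. By Corollaries \ref{cor:traces}
and \ref{cor:irreducible}, the space $V_p$ satisfies the hypotheses of Corollary
\ref{cor:monodromy}. As $H\to V_p$ is a linear surjection, the monodromy over
$H^\circ\times\{p\}$ is already the full symmetric group.
\end{proof}

\begin{cor}\label{cor:simple}
The only abelian subvarieties of $P$ defined over $k$ are $0$ and $P$.
\end{cor}

\begin{proof}
An endomorphism of $\Jac X$ over $k$ is induced by a divisor on $X\times X$ defined over a
finite Galois extension of $k$. The sum of the conjugates of this divisor is defined over $k$,
and it induces a positive multiple of the endomorphism. Now $\Delta$ induces the identity,
pull-backs from the factors induce $0$, and pull-backs from $C\times C$ induce maps which
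factor through $\Nm$. By Proposition \ref{prop:pic}, every endomorphism of $\Jac X$ over $k$
thus has a positive multiple which acts on $P$ as an integer.

Let $B\subset P$ be a non-zero abelian subvariety over $k$. By Poincar\'e's reducibility theorem,
there is an endomorphism of $\Jac X$ over $k$ with image $B$ which acts on $B$ as a positive
integer. A multiple of it acts on $P$ as a positive integer, so $P\subset B$.
\end{proof}

\section{The Restricted Hitchin Map}\label{sec:dominance}

The space $H$ plays the role of a Lagrangian subvariety in Hitchin's system. When a Lagrangian
subvariety meets the smooth fibers of an integrable system, its general intersections with them
consist of translates of abelian subvarieties; see \cite{KV}, where an argument of Hitchin is
extended. We prove the version that we need directly, since $E$ may be unstable.

\begin{lem}\label{lem:abelian}
Suppose that the general Higgs field on $E$ has a smooth spectral curve. Let $c$ be the
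codimension of $\overline{h_E(H)}$ in $\A$. Then, for general $\varphi$, the kernel of
$\kappa_\varphi$ is the Lie algebra of an abelian subvariety of $\Jac X_\varphi$ of dimension
$c$. This subvariety lies in the kernel of $\Nm$.
\end{lem}

\begin{proof}
Put $\A'=\overline{h_E(H)}$. Let $b\in\A'$ be a general point, and let $X_b$ be the
corresponding spectral curve. By generic smoothness, $H\to\A'$ is smooth along the whole fiber
over $b$. By Lemma \ref{lem:dh}, $\ker\kappa_\varphi$ is the annihilator of $T_b\A'$ for every
$\varphi$ in this fiber. So it is one fixed subspace $\fa\subset H^1(\O_{X_b})$, of dimension $c$.

Let $M$ be a component of the fiber. By (\ref{eq:dim}), $\dim M=c+h^0(\sEnd E)-1$. The Higgs
fields in $M$ turn the pull-back of $E$ to $C\times M$ into a line bundle on $X_b\times M$. This
defines a morphism $u:M\to\Pic X_b$. By Theorem \ref{thm:BNR}, each fiber of $u$ lies in an
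orbit of $\Aut E/\C^*$. Hence the closure $Y$ of $u(M)$ has dimension at least $c$. On the other
hand, the direct images of these line bundles form a constant family, so the differential of $u$
takes its values in $\fa$.

Thus $\dim Y=c$, and the tangent space of $Y$ at a general point is $\fa$. The invariant vector
fields given by $\fa$ are then tangent to $Y$, so their flows preserve $Y$. The stabilizer of $Y$ in
$\Jac X_b$ is an algebraic subgroup of dimension at most $c$, and its Lie algebra contains $\fa$.
Its identity component is the required subvariety. The last claim holds because
$\tr\circ\kappa_\varphi$ is the differential of $\Nm$.
\end{proof}

\begin{thm}\label{thm:dominant}
Let $C$ be a curve of genus $g\geq4$ which is neither hyperelliptic nor bielliptic, and let $E$ be
any vector bundle of rank $r\geq2$ on $C$. Then $h_E$ is dominant if and only if $E$ has no rigid
subbundle. In that case, on a general spectral curve, the set of line bundles $L$ with
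$f_*L\cong E$ is finite and non-empty.
\end{thm}

\begin{proof}
The general point of $\A$ defines a smooth curve. So if $h_E$ is dominant, then $E$ has no rigid
subbundle, by Theorem \ref{thm:smooth}.

Conversely, assume Condition \ref{cond:main}. By Theorem \ref{thm:smooth}, Lemma
\ref{lem:abelian} applies. Over a dense open subset of $H$, the kernels of $\kappa_\varphi$ form a
vector bundle, and each of them is the Lie algebra of a unique abelian subvariety. These
subvarieties are parametrized by a countable union of locally closed subsets of the relative
Hilbert scheme of the family of Jacobians. The union maps bijectively onto that open subset. Since
$\C$ is uncountable and of characteristic zero, one irreducible piece is birational to $H$. We
obtain an abelian subvariety $B\subset P$ of dimension $c$, defined over $k$. By Corollary
\ref{cor:simple}, either $c=0$ or $c=\dim P=\dim\A-g$.

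In the second case, the image of $h_E$ has dimension $g$. Write $H=H^0(K)\Id\oplus H_0$, where
$H_0$ is the space of traceless Higgs fields. The image of $h_E$ is then identified with
$H^0(K)\times h_E(H_0)$, so $h_E$ is constant on $H_0$. Every traceless Higgs field is
therefore nilpotent, and no spectral curve of $E$ is reduced. This contradicts Theorem
\ref{thm:smooth}. Hence $c=0$.

Finally, by (\ref{eq:dim}), the general fiber of $h_E$ has dimension $h^0(\sEnd E)-1$. Every orbit
of $\Aut E$ in it has the same dimension, because the stabilizer is the automorphism group $\C^*$
of a line bundle. So there are finitely many orbits. By Theorem \ref{thm:BNR}, they correspond to
the line bundles with direct image $E$.
\end{proof}

\begin{cor}
Let $C$ be as in Theorem \ref{thm:dominant}. The map $h_E$ is dominant for all stable bundles $E$
of rank $r$ if and only if $r\leq g$. It is dominant for all stable bundles of integral slope.
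\end{cor}

\begin{proof}
Combine the theorem with Proposition \ref{prop:stable} and Subsection \ref{ssec:picard}.
\end{proof}

\end{document}
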